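# ARITHMETIC LOG-RIEMANN SURFACES

Claude

*Autonomous unpublished manuscript*

**Table of contents.**

Introduction: Motivation and contents.

I. Geometric theory. I.1) Surfaces defined over $\bar{\mathbf Q}$. I.2) The period space. I.3) Stable subspaces.

II. Analytic theory. II.1) The Galois group. II.2) Ramification values and $E$-functions.

III. Arithmetic theory. III.1) Gamma values. III.2) The orbit is toric. III.3) Symmetric spectra. III.4) Rational configurations. III.5) Schneider theorem.

Bibliography.

## INTRODUCTION

### Historical motivation.

A finite ramified covering of the plane can be described by its ramification values and a gluing pattern, or by an equation. If the values are algebraic numbers, the equation can be taken with algebraic coefficients. This is the starting point of Belyi's theorem and of the theory of dessins d'enfants.

For transcendental uniformizations, algebraicity on both sides is exceptional. Schneider proved that $\tau$ and $j(\tau)$ are both algebraic only for imaginary quadratic $\tau$. Shiga–Wolfart [SW] and Cohen [Co] extended this to abelian varieties, and Klingler–Lerer [KL] studied the question for abelian differentials.

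Biswas and Pérez-Marco [BPM1] built a theory of coverings with infinite ramification points, the log-Riemann surfaces, uniformized by integrals $\int e^f\eta$. One of their motivations is arithmetic. They expect that, when the uniformization is defined over a number field, the positions of the infinite ramification points generate transcendental extensions, and they compare this with Kronecker's Jugendtraum. They compute these positions for cyclotomic surfaces and find Gamma values. Later work ([BPM2], [BPM3], [Bi], [BB]) treats uniformization, periods and Torelli theorems over $\mathbf C$.

We study, in every genus, when the uniformization and the configuration of ramification values can both be algebraic.

The difficulty is that these values are sums of products of Gamma values and values of Siegel's $E$-functions. The exponential period conjecture [FJ] predicts how the two kinds of numbers interact, but the results known to us are conditional [FR], or say that one of several numbers is transcendental ([Mah], [Ri]). See [Sn] for a recent account of these rings of numbers. Proofs of Schanuel's conjecture and of the independence of classical periods, including Gamma values, have recently been announced (see [Fe], [Xi]). As far as we know they do not cover general $E$-values. We do not use them.

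### Main results.

Let $\mathcal S$ be a log-Riemann surface of finite type, of any genus, with projection $\pi$ and $d\ge1$ infinite ramification points. If $\mathcal S$ is defined over $\bar{\mathbf Q}$ (section I.1), then $d\pi$ is a constant multiple of $e^f\eta$. Here $f$ is a rational function of degree $d$ and $\eta$ is a rational differential on a curve $C$, all over $\bar{\mathbf Q}$. We call $\mathcal S$ *elementary* if, up to an affine map, $\pi=Re^f$ with $R\in\bar{\mathbf Q}(C)$.

A pole of $f$ of order $m$ carries $m$ infinite ramification points, whose projections $w_0,\dots,w_{m-1}$ are cyclically ordered. The *spectrum* of $\mathcal S$ is the set of fractions $k/m\in(0,1)$ such that $\sum_je^{-2\pi ijk/m}w_j\ne0$ at some pole. The configuration is *algebraic* (resp. *rational*) if an affine automorphism of $\mathbf C$ sends all $d$ values into $\bar{\mathbf Q}$ (resp. $\mathbf Q$). No condition is put on the finite ramification points.

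**Theorem A.** *There is a universal set $\mathcal E$ of at most four non-zero algebraic numbers with the following property. If $\mathcal S$ is defined over $\bar{\mathbf Q}$ and its configuration is rational, then one of the following holds.*

1. *$\mathcal S$ is elementary.*
2. *Up to an affine map, $\pi=\int_0^ge^{-x^2}dx+Re^{-g^2}$ with $g,R\in\bar{\mathbf Q}(C)$.*
3. *Two critical values of $f$ differ by an element of $\mathcal E$, and the spectrum is one of*

$$\{\tfrac13,\tfrac23\},\ \ \{\tfrac14,\tfrac34\},\ \ \{\tfrac16,\tfrac56\},\ \ \{\tfrac16,\tfrac12,\tfrac56\},\ \ \{\tfrac1{12},\tfrac5{12},\tfrac7{12},\tfrac{11}{12}\},\ \ \{\tfrac1{10},\tfrac3{10},\tfrac7{10},\tfrac9{10}\}.\qquad(*)$$

In particular, the principle that dessins are defined over $\bar{\mathbf Q}$ fails for almost every pattern of infinite ramification.

**Corollary.** *Suppose that all infinite ramification points of $\mathcal S$ lie over $0$ and $1$, and read their projections around each puncture as a cyclic word. If one of these words is not a power of*

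$$0,\quad 1,\quad 01,\quad 001,\quad 011,\quad 0011\quad\text{or}\quad 000111,$$

*then $\mathcal S$ is not defined over $\bar{\mathbf Q}$.*

For algebraic configurations we have an analogue of Schneider's theorem, with no exceptional set.

**Theorem B.** *Let $\mathcal S$ be defined over $\bar{\mathbf Q}$ and not elementary. Its configuration is not algebraic in either of the following cases.*

1. *$d\ge4$ and the monodromy group of $f$ is doubly transitive.*
2. *$f$ has a single pole, $d\notin\{2,3,4,6,10,12\}$, and $\sum_j\zeta^jw_j\neq0$ for every primitive $d$-th root of unity $\zeta$.*

By Fried's theorem [Fr], case 1 includes every indecomposable $P\in\bar{\mathbf Q}[z]$ of degree at least $4$ that is not affinely equivalent to a power or a Chebyshev polynomial. For each such $P$, some ratio $(w_i-w_j)/(w_k-w_l)$ of asymptotic values of $\int_0^ze^{P(t)}dt$ is transcendental.

With no hypothesis on the monodromy, the special surfaces come from the cyclotomic surfaces of [BPM1].

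**Theorem C.** *For each $d$ there is a finite set $\mathcal E_d\subset\bar{\mathbf Q}^\times$ with the following property. Let $\mathcal S$ be defined over $\bar{\mathbf Q}$, with $d$ infinite ramification points and algebraic configuration. Then either two critical values of $f$ differ by an element of $\mathcal E_d$, or, up to an affine map,*

$$\pi=\sum_a\alpha_a\int_0^{c-f}x^{a-1}e^{-x}\,dx+Re^{f-c}.\qquad(**)$$

*Here $a$ runs over the spectrum, $c,\alpha_a\in\bar{\mathbf Q}$, and $R$ and all the $(c-f)^a$ belong to $\bar{\mathbf Q}(C)$.*

We expect $\mathcal E$ and $\mathcal E_d$ to be empty, but we cannot prove it. Removing case 3 of Theorem A would prove that all zeros of the Airy function are transcendental.

### Description of the article.

Part I describes the periods of $e^f\eta$ through the monodromy of $f$. Part II applies Beukers' refinement of the Siegel–Shidlovskii theorem: after division by Gamma values, the configuration is a generic point of the orbit of a differential Galois group.

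Part III contains the main argument. If the configuration is algebraic, this orbit closure is a toric variety. If it is rational, the variety is a product of projective lines. The orthogonality of the monodromy of $f$ then gives an inequality whose solutions are the sets $(*)$.

## I. Geometric theory.

### I.1) Surfaces defined over $\bar{\mathbf Q}$.

A log-Riemann surface is of finite type if it has finitely many ramification points and finitely generated fundamental group. By [BPM2], its finite completion is a compact Riemann surface $C$ with finitely many punctures. Near each puncture $d\pi=e^h\omega$, with $h$ and $\omega$ meromorphic. The infinite ramification points correspond to the sectors where $\operatorname{Re}h\to-\infty$. We always assume that there is at least one.

**Definition I.1.1.** *The surface $\mathcal S$ is defined over $\bar{\mathbf Q}$ if $C$ has a model over $\bar{\mathbf Q}$ such that $\pi''/\pi'\in\bar{\mathbf Q}(C)$, the derivatives being taken with respect to a non-constant $x\in\bar{\mathbf Q}(C)$.*

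This depends only on the affine class of $\mathcal S$. We shall use twice the following form of Wüstholz's theorem ([Wü]; [HW], chapter 9).

**(W)** *Let $J$ be a semi-abelian variety over $\bar{\mathbf Q}$. If $\omega\in H^1_{dR}(J/\bar{\mathbf Q})$ vanishes on $\delta\in H_1(J,\mathbf Q)$, there is a connected algebraic subgroup $B$ with $\delta\in H_1(B,\mathbf Q)$ and $\omega|_B=0$.*

**Proposition I.1.2.** *If $\mathcal S$ is defined over $\bar{\mathbf Q}$, then $d\pi$ is a constant multiple of $e^f\eta$, with $f$ and $\eta$ rational over $\bar{\mathbf Q}$.*

**Proof.** The form $\omega=d\log\pi'$ is regular on an affine open subset of $C$, and its periods lie in $2\pi i\mathbf Z$. View it as a class on the generalized Jacobian $J$ of this open set. The kernel of $\omega-dz/z$ on $H_1(J\times\mathbf G_m,\mathbf Q)$ is the graph of a linear form. By (W) it equals $H_1(B,\mathbf Q)$ for a subgroup $B$, which is therefore isogenous to $J$.

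This gives a homomorphism $J\to\mathbf G_m$, hence $g\in\bar{\mathbf Q}(C)$ and an integer $N\ge1$ such that $\omega-dg/(Ng)$ has no periods. This form is $df$ with $f\in\bar{\mathbf Q}(C)$. So $d\pi$ is proportional to $e^fg^{1/N}dx$, and $g^{1/N}$ is rational because it is single-valued. ⋄

From now on $d\pi=e^f\eta$. Put $C^\circ=C-f^{-1}(\infty)$. The polar parts of $e^{-f}\pi$ on $C^\circ$ have algebraic coefficients. We may therefore subtract a function $Re^f$, with $R\in\bar{\mathbf Q}(C)$, and assume that $\eta$ is regular on $C^\circ$. This changes neither the infinite ramification values nor the conclusions of the theorems.

### I.2) The period space.

Fix once and for all a direction $\vartheta\in\mathbf C$ with negative real part and transcendental slope. The function $\operatorname{Im}(c/\vartheta)$ is injective on $\bar{\mathbf Q}$. For $t_0$ far out in this direction, the fiber $\Omega=f^{-1}(t_0)$ is identified with the set of infinite ramification points. Put $V=H^1(C^\circ,\Omega;\mathbf C)$. There is an exact sequence, defined over $\mathbf Q$,

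$$0\to H\to V\to H^1(C^\circ,\mathbf C)\to0,\qquad H=\mathbf C^\Omega/\mathbf C .$$

We identify $H$ with the functions on $\Omega$ of sum zero, with the usual Hermitian product. The monodromy group $M$ of $f$ acts on $H$ by real orthogonal maps. It has no non-zero invariant vector, since it is transitive on $\Omega$.

Prolong relative cycles to infinity and integrate $e^f\omega$ along them. This gives an isomorphism ([BE]; see also [Bi])

$$\operatorname{per}:\ \Omega^1(C^\circ)/\{dR+R\,df\}\longrightarrow V .$$

As $\pi$ is single-valued, $w=\operatorname{per}(\eta)$ lies in $H$. It is the vector of infinite ramification values, modulo translation. The surface is elementary exactly when $w=0$. Otherwise the configuration is algebraic, or rational, exactly when the point $[w]\in\mathbf P(H)$ is.

Let $\sigma$ be the monodromy of $V$ along a large circle. It is trivial on $H^1(C^\circ)$, and acts on $H$ by the shift $w_j\mapsto w_{j+1}$ at each pole. Write $\mathbf e(a)=e^{2\pi ia}$. For $0\le a<1$, let $H_a\subset H$ be the eigenspace of $\sigma$ for $\mathbf e(a)$, and let $w_a$ be the component of $w$ in $H_a$.

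Draw a ray in the direction $\vartheta$ from each critical value $c$ of $f$. The thimbles over these rays split the relative homology. Dually, we get a decomposition $V=\bigoplus_c\Phi_c$ over $\mathbf Q$, with projectors $p_c$. Put

$$D=\sum_c c\,p_c .$$

By the Picard–Lefschetz formula, the local monodromy $T_c$ is the identity on $\Phi_{c'}$ for $c'\ne c$. Number the critical values $c_1,\dots,c_s$ monotonically in $\operatorname{Im}(c/\vartheta)$, and orient the loops, so that

$$\sigma=T_{c_s}\cdots T_{c_1}.$$

### I.3) Stable subspaces.

Submodules of $H$ play a similar role in the polynomial moment problem [PM].

**Lemma I.3.1.** *Let $W\subset H$ be stable under $\sigma$ and $D$.*

1. *$W$ is stable under $M$.*
2. *If $c$ is the last critical value with $W\cap\Phi_c\neq0$, then $(1-\sigma)p_c=1-T_c$ on $W$.*
3. *$\sigma$ fixes no non-zero vector of $W$.*
4. *Every $M$-submodule of $W$ is stable under $D$.*

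**Proof.** Put $\sigma_i=T_{c_i}\cdots T_{c_1}$. Then $T_{c_i}-1=(\sigma_i-1)p_{c_i}$. This gives 1, by descending induction on $i$, and also 2.

Since $M$ is unitary without invariants, the spaces $(T_c-1)W$ span $W$. Each has dimension at most $\dim(W\cap\Phi_c)$, so their sum is direct. We have $\sigma-1=\sum_i(T_{c_i}-1)\sigma_{i-1}$. A vector fixed by $\sigma$ is therefore fixed successively by $T_{c_1},T_{c_2},\dots$, and is zero.

Let $U\subset W$ be an $M$-submodule. The sum of the $(T_c-1)U$ is direct, so the injective map $v\mapsto((T_c-1)v)_c$ from $U$ to $\bigoplus_c(T_c-1)U$ is bijective. The same holds for $W$. For $v\in U$, the image of $p_cv$ has the single component $(T_c-1)v$. Hence $p_cv\in U$. ⋄

**Lemma I.3.2.** *If $w$ lies in a $\sigma$-stable subspace of $H\cap\Phi_c$, then $\pi$ has the form $(**)$.*

**Proof.** By Lemma I.3.1, $w$ has no component in $H_0$. On each non-zero $w_a$, the group $M$ acts by the character equal to $\mathbf e(a)$ on $T_c$ and to $1$ on the other $T_{c'}$. By transitivity, $w_a$ vanishes nowhere on $\Omega$ and spans the eigenspace of this character. So the character is trivial on the stabilizer of a point, which means that $(c-f)^a$ is single-valued on $C$.

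The form $\eta_a=(c-f)^{a-1}d(c-f)$ is regular on $C^\circ$, and $\operatorname{per}(\eta_a)$ is a non-zero vector of the same eigenspace. Thus $\eta=\sum\alpha_a\eta_a+dR+R\,df$. All these forms are defined over $\bar{\mathbf Q}$, so the $\alpha_a$ and $R$ are too. Integration gives $(**)$. ⋄

## II. Analytic theory.

### II.1) The Galois group.

Consider the free $\bar{\mathbf Q}[\lambda^{\pm1}]$-module

$$\mathcal H=\Omega^1(C^\circ)[\lambda^{\pm1}]\big/(d+\lambda\,df)\,\mathcal O(C^\circ)[\lambda^{\pm1}],$$

with the connection $\partial_\lambda+f$. Near $\lambda=1$ its solutions are the maps $\omega\mapsto\int_\delta e^{\lambda f}\omega$, for $\delta\in V^\vee$. Its differential Galois group $G$ over $\mathbf C(\lambda)$ therefore acts on $V$. Let $G^0$ be the identity component.

We recall the classical description of this connection ([Ph]; [Mal], chapter XII). The point $0$ is regular singular, with monodromy $\sigma^{\pm1}$. At $\infty$ the exponential factors are the $e^{c\lambda}$, and the integrals along thimbles are Borel sums of the formal solutions. Hence the exponential torus is the Zariski closure of $\exp(\mathbf CD)$.

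*Everything in part II applies equally to finitely many surfaces at once, by taking direct sums.* Let $n$ be a common multiple of the orders of the poles.

**Proposition II.1.1.**

1. *$G$ is the Zariski closure of the group generated by $\sigma$ and $\exp(\mathbf CD)$. In particular $G$ and $G^0$ are defined over $\mathbf Q$, and $\sigma$ generates $G/G^0$. Moreover $\sigma^n\in G^0$.*
2. *There is $\mu\in\sigma G^0$ commuting with $D$.*
3. *On a $G$-stable subspace of $H$, the group $G^0$ acts through the subgroup generated by the $G^0$-conjugates of the exponential torus.*

**Proof.** By Ramis' density theorem ([PS], chapter 8), $G$ is generated as an algebraic group by the exponential torus, the formal monodromy and the Stokes operators. The formal monodromy commutes with $D$. Each Stokes operator is the identity plus terms that shift the eigenvalues of $D$ along one ray. Grouping the rays in two half-planes gives $\sigma=\mu S_-S_+$, where $\mu$ is the suitably oriented formal monodromy. The Stokes operators are unipotent, which proves 2.

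For 1, by Chevalley's theorem it suffices to consider a line $\mathbf Cv$ in a tensor construction, stable under $\sigma$ and $D$, and to show that it is $G$-stable. If $\sigma v=\kappa v$, then $S_+v=\kappa S_-^{-1}\mu^{-1}v$. The two sides shift the eigenvalue of $v$ into opposite half-planes. Hence $S_\pm v=v$ and $\mu v=\kappa v$.

The part of $S_\pm v-v$ along an extreme ray comes only from the Stokes operator of that ray. That operator therefore fixes $v$, and by induction all of them do. This proves the generation statement. The operator $\sigma$ and the exponential torus are defined over $\mathbf Q$, and $\sigma^n$ is unipotent. The rest of 1 follows.

The conjugates of the exponential torus by powers of $\sigma$ generate a connected normal subgroup. By 2 they are $G^0$-conjugates. Since $\sigma$ has finite order on $H$, we obtain 3. ⋄

### II.2) Ramification values and $E$-functions.

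The *locus* of a complex point is its Zariski closure over $\bar{\mathbf Q}$. Let $h$ be the operator on $H'=\bigoplus_{a>0}H_a$ that multiplies $H_a$ by $\Gamma(a)$.

**Theorem II.2.1.** *The span $W$ of the orbit $Gw$ is contained in $H'$. The locus of $h^{-1}w$ is the Zariski closure of $h^{-1}G^0w$.*

Recall that $\sum a_k\lambda^k/k!$ is an $E$-function when $\sum a_kz^k$ is a $G$-function. The class of $G$-functions contains the algebraic series over $\bar{\mathbf Q}$ and the Gauss hypergeometric series with rational parameters. It is stable under products, Hadamard products, primitives and extraction of arithmetic progressions.

Call $\delta\in V^\vee$ an *$E$-cycle* if, for every form $\omega$ over $\bar{\mathbf Q}$, the integral $\int_\delta e^{\lambda f}\omega$ is an $E$-function times a power of $\lambda^{1/n}$, whose exponent modulo integers depends only on $\delta$.

**Lemma II.2.2.** *The space $H_1(C^\circ,\mathbf C)$ has a basis of $E$-cycles. There are also $E$-cycles whose values on $v\in H'$ are the coordinates of $h^{-1}v$ in a $\bar{\mathbf Q}$-basis of $H'$.*

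**Proof.** At a pole $p$ of order $m$, write $f=-u^m$ and $\omega=\sum_{r\le r_0}q_ru^{r-1}du$. This is an algebraic series in $1/u$.

By Poincaré duality, $H_1(C^\circ,\mathbf C)$ is spanned by the functionals $\omega\mapsto\sum_p\operatorname{Res}_p(A_p\omega)$. Here the $A_p$ are local primitives, with algebraic coefficients, of a form on $C^\circ$ without residues. Up to sign, $\operatorname{Res}_p(A_pf^k\omega)$ is the coefficient of $u^{-mk-1}du$ in $A_p\omega$. These numbers are the coefficients of a $G$-function. Expanding $e^{\lambda f}$ proves the first assertion.

Let $\delta_j$ be the contour near $p$ that joins the direction $\arg u=2\pi j/m$ to the next one. Put $\zeta=\mathbf e(1/m)$ and $a=k/m$, with $0<k<m$. Termwise integration and Hankel's formula give

$$\frac1{\zeta^k-1}\sum_j\zeta^{-jk}\int_{\delta_j}e^{\lambda f}\omega=\sum_{r\equiv k\ (m)}q_r\,\Gamma(r/m)\,\lambda^{-r/m}=\Gamma(a)\,\lambda^{-a}\sum_l q_{k-ml}\,\frac{\Gamma(a-l)}{\Gamma(a)}\,\lambda^l .$$

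For $l\ge0$ the last quotient is $(-1)^l/(1-a)_l$, and $l!/(1-a)_l$ is a hypergeometric coefficient. So the cycle on the left, divided by $\Gamma(a)$, is an $E$-cycle. Its value on $v\in H$ is $\Gamma(a)^{-1}\sum_j\zeta^{-jk}v_j$, the sum being over the points of $\Omega$ at $p$. These resolvents form a system of coordinates on $H'$. ⋄

**Proof of the Theorem.** Beukers' theorem [Be] concerns a vector of $E$-functions satisfying a linear differential system over $\bar{\mathbf Q}(\lambda)$ that is regular at $1$. It says that every polynomial relation over $\bar{\mathbf Q}$ among their values at $1$ is the specialization of a polynomial relation over $\bar{\mathbf Q}[\lambda]$ among the functions.

Let $Y(\lambda)$ be the matrix of integrals of a basis of $\mathcal H$ along the $E$-cycles of the lemma. Let $\mathcal Y$ be the Zariski closure, over $z\neq0$, of the curve $z\mapsto(z,Y(z^n))$. It is defined over $\bar{\mathbf Q}$, since the entries are Laurent series in $z$ with algebraic coefficients. By Beukers' theorem, its fiber at $z=1$ is the locus of $Y(1)$.

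The Galois group over $\mathbf C(z)$ is $G^0$, by Proposition II.1.1. The torsor theorem of Picard–Vessiot theory identifies the general fiber of $\mathcal Y$ with the closure of the $G^0$-orbit of $Y$. This holds also at $z=1$, because $\mathcal Y$ is invariant under parallel transport.

At $\lambda=1$, the class of $\eta$ is an algebraic combination of the basis. So the locus of $(\langle\delta,w\rangle)_\delta$ is the closure of $\{(\langle\delta,gw\rangle)_\delta:g\in G^0\}$. The coordinates given by compact cycles vanish at $w$, hence on the whole locus. Thus $G^0w\subset H$, and so $W\subset H$. Lemma I.3.1 gives $W\subset H'$. The remaining coordinates give the second assertion. ⋄

## III. Arithmetic theory.

### III.1) Gamma values.

The group $\Lambda=\mathbf C^\times/\bar{\mathbf Q}^\times$ is a $\mathbf Q$-vector space, which we write additively. For non-zero $a\in\mathbf Q/\mathbf Z$, let $\gamma_a\in\Lambda$ be the class of $\Gamma(a)/\Gamma(1/2)$. The reflection formula gives $\gamma_{-a}=-\gamma_a$.

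Fix $n\ge3$. Let $\mathcal O$ be the space of odd functions $(\mathbf Z/n)^\times\to\mathbf Q$. For $a\ne0$ with $na=0$, put $\beta_a(u)=\frac12-\{ua\}$, where braces denote the fractional part. We use two classical results.

**(KO)** *The $\beta_a$ span $\mathcal O$, and there is a linear map $g:\mathcal O\to\Lambda$ with $g(\beta_a)=\gamma_a$* ([KO]).

**(GA)** *Let $\varphi\in\mathcal O$ take the values $\pm\frac12$. Then the class of $\Gamma(1/2)$ plus $g(\varphi)$ is represented by a non-zero period of a class $\omega\in H^1_{dR}(J/\bar{\mathbf Q})$, where $J$ is an abelian variety with complex multiplication. This class has Hodge type $(1,0)$ if $\varphi(1)=\frac12$, and type $(0,1)$ otherwise* ([Gr], [An]).

The next lemma is a weak case of Rohrlich's conjecture. Its proof follows the approach of [WW].

**Lemma III.1.1.** *If $\gamma_{ua}=\gamma_{ua'}$ for every $u\in(\mathbf Z/n)^\times$, then $a=a'$.*

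**Proof.** The functions all of whose translates are killed by $g$ form a submodule $\mathcal N\subset\mathcal O$. It contains $\beta_a-\beta_{a'}$, so it suffices to prove $\mathcal N=0$.

Otherwise $\mathcal N\otimes\mathbf C$ contains an odd character $\chi$, of order $k$ say, and all its conjugates. Choose a primitive $p$-th root of unity $\zeta_p$ for each prime $p\mid k$. View $\psi=\prod_{p\mid k}([1]-[\zeta_p])$ as a function on the $k$-th roots of unity. It takes the values $0,\pm1$, satisfies $\psi(1)=1$, and is a combination of faithful characters. Hence $\psi\circ\chi\in\mathcal N$.

Write $\psi\circ\chi=\varphi_1-\varphi_2$, where the $\varphi_i$ are odd with values $\pm\frac12$. By (GA), after rescaling, there is an equality $\int_{\delta_1}\omega_1=\int_{\delta_2}\omega_2\neq0$, with $\omega_1$ of type $(1,0)$ and $\omega_2$ of type $(0,1)$. By (W), $\omega_1-\omega_2$ vanishes on an abelian subvariety of $J_1\times J_2$ whose homology contains $(\delta_1,\delta_2)$. Comparing Hodge types shows that $\omega_1$ itself vanishes there. This is a contradiction. ⋄

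### III.2) The orbit is toric.

Let $\mathbf T$ be the torus whose character group is the subgroup of $\Lambda$ generated by the $\gamma_a$ with $na=0$. It acts on $H_a$ through $\gamma_a$. For the rest of the article, $w\neq0$ and $[w]$ is algebraic.

**Theorem III.2.1.** *The orbits $G^0[w]$ and $\mathbf T[w]$ have the same closure $X$ in $\mathbf P(H')$. The same holds for several surfaces, in the product of their projective spaces.*

**Proof.** Let $X$ be the closure of $G^0[w]$. It is defined over $\bar{\mathbf Q}$, because $G^0$ and $[w]$ are. By Theorem II.2.1, $h^{-1}X$ is the locus of $h^{-1}[w]$, so it too is defined over $\bar{\mathbf Q}$.

For $\tau\in\operatorname{Aut}(\mathbf C/\bar{\mathbf Q})$ we get $\tau(h)^{-1}X=h^{-1}X$. Thus $h\,\tau(h)^{-1}$ preserves $X$. Projectively, this operator is the point $t_\tau\in\mathbf T$ given by $x\mapsto x/\tau(x)$. No non-trivial character is trivial on all the $t_\tau$, so they generate a dense subgroup. Hence $\mathbf T[w]\subset X$.

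Conversely, the conjugates $\tau(h)^{-1}[w]$ are dense in the locus $h^{-1}X$. So the points $t_\tau[w]$ are dense in $X$. The proof for several surfaces is the same. ⋄

**Observations.**

**1.** Since $\sigma$ generates $G/G^0$, the non-zero $w_a$ form a basis of $W$. In particular $\sigma$ has simple eigenvalues on $W$.

**2.** Let $U\ne0$ be an $M$-submodule of $W$. It is spanned by the $w_a$ for $a$ in a set $\operatorname{Sp}(U)$. By Lemma I.3.1, $U$ and its orthogonal complement in $W$ are $G$-stable. Projecting, we see that $w_U=\sum_{a\in\operatorname{Sp}(U)}w_a$ has the same projective orbit closure $X_U$ under $G^0$ and under $\mathbf T$.

**3.** The linear span $U^0$ of $X_U$ has as basis the vectors

$$w_\gamma=\sum_{a\in\operatorname{Sp}(U),\ \gamma_a=\gamma}w_a .$$

We have $U=\sum_j\mu^jU^0$, so $D$ has the same set of eigenvalues on $U$ and on $U^0$.

**Proposition III.2.2.** *The set of eigenvalues of $D$ on $W$ is determined, up to translation, by the spectrum.*

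**Proof.** Take two surfaces with the same spectrum, and identify their spaces $W$ by $w_a\mapsto w'_a$. The joint $\mathbf T$-orbit lies in the diagonal, hence so does the joint $G^0$-orbit. The two actions of $G^0$ thus agree on the irreducible variety $X$. They therefore agree up to scalars on its span $W^0$, and $D-D'$ is scalar on $W^0$. ⋄

**Proof of Theorem C.** Elementary surfaces have the form $(**)$ with empty sum. For given $d$, only finitely many spectra are possible. Let $\mathcal E_d$ consist of the non-zero differences within the corresponding sets of eigenvalues. These eigenvalues are critical values of $f$. If there is only one, Lemma I.3.2 applies. ⋄

### III.3) Symmetric spectra.

Let $U$ be as above, with $\operatorname{Sp}(U)$ stable under $a\mapsto1-a$. The set $A$ of weights of $\mathbf T$ on $U^0$ then satisfies $A=-A$. Let $\mathfrak t$ be the Lie algebra of the operators $w_a\mapsto\ell(\gamma_a)w_a$, where $\ell$ is a complex affine function. Let $\mathfrak a\subset\operatorname{End}(U^0)$ be the Lie algebra of the stabilizer of $X_U$.

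The next lemma is a computation of Demazure roots [De]. Compare [Ni] for centrally symmetric polytopes.

**Lemma III.3.1.** *There are independent characters $\rho_1,\dots,\rho_l$, integers $n_i\ge1$ and a set $A'=-A'$ such that the elements of $A$ are uniquely written as*

$$\sum_i(j_i-n_i/2)\rho_i+\gamma',\qquad0\le j_i\le n_i,\quad\gamma'\in A' .$$

*Correspondingly,*

$$U^0=\bigotimes_i\operatorname{Sym}^{n_i}\mathbf C^2\otimes U',\qquad X_U=(\mathbf P^1)^l\times X',\qquad\mathfrak a=\mathfrak{sl}_2^{\,l}\oplus\mathfrak t',$$

*where $\mathfrak t'$ acts diagonally on $U'$ by the affine functions of $\gamma'$. The affine coordinate on the $i$-th line is the character $\rho_i$.*

**Proof.** The algebra $\mathfrak a$ is a sum of weight spaces for $\mathbf T$. Let $N\neq0$ in $\mathfrak a$ have weight $\rho$. The tangent space at $w_U$ of the cone over $X_U$ is $\mathfrak t w_U$. Hence there is an affine $\ell$ with $Nw_{\gamma-\rho}=\ell(\gamma)w_\gamma$, and $\ell(\gamma)=0$ whenever $\gamma\in A$ and $\gamma-\rho\notin A$. If $\rho=0$, then $N\in\mathfrak t$.

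Suppose $\rho\ne0$, and call $\rho$ a root. Then $\ell$ vanishes at the start of each maximal string $\gamma,\gamma+\rho,\dots,\gamma+k\rho$ in $A$. As $N\neq0$, we can normalize $\ell$ to increase by $1$ at each step. The opposite string starts at $-\gamma-k\rho$, so $k=2\ell(0)$. All strings therefore have the same length.

Put $\ell_\rho=\ell-\ell(0)$. The reflection $\gamma\mapsto\gamma-2\ell_\rho(\gamma)\rho$ reverses each string, so it preserves $A$. Choose a scalar product invariant under the linear symmetries of $A$. Then $\ell_\rho(\gamma)=(\gamma,\rho)/(\rho,\rho)$.

Roots are differences of elements of $A$. So for two roots, $\ell_\rho(\rho')$ and $\ell_{\rho'}(\rho)$ are integers, and their product is a squared cosine. Thus $\rho'=\pm\rho$, or the two roots are orthogonal. Choosing one root on each line gives the description of $A$.

Finally, identify $w_\gamma$ with $\prod_i\binom{n_i}{j_i}x_i^{j_i}y_i^{n_i-j_i}\otimes w_{\gamma'}$. The $\mathbf T$-orbit consists of the points $\prod_i(t_ix_i+y_i)^{n_i}\otimes v'$, where $t_i$ is the value of $\rho_i$ and $v'$ varies independently. The root vectors found above become $x_i\partial_{y_i}$ and $y_i\partial_{x_i}$. The lemma follows. ⋄

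Since $G^0$ preserves $X_U$, we can write $D=\sum_iD_i+D'$ on $U^0$, with $D_i\in\mathfrak{sl}_2$ semisimple and $D'\in\mathfrak t'$. Denote the eigenvalues of $D_i$ by $\pm\nu_i/2$. We call the $\nu_i$ the *frequencies*. They are differences of critical values of $f$.

**Lemma III.3.2.** *If $D'$ is scalar, then $U'$ is a line and all the $\nu_i$ are non-zero. The last critical value that is an eigenvalue of $D$ on $U^0$ is then a simple eigenvalue. Its projector is the tensor product of the symmetric powers of eigenprojectors of the $D_i$.*

**Proof.** By Proposition II.1.1(3), $G^0$ acts trivially on $X'$, and on every factor $\mathbf P^1$ with $D_i=0$. As $G^0$ has a dense orbit, $X'$ is a point and no $D_i$ vanishes. The eigenvalues of $D$ are $D'+\sum_i(j_i-n_i/2)\nu_i$. The last assertions follow because $\operatorname{Im}(\nu_i/\vartheta)\ne0$. ⋄

### III.4) Rational configurations.

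An automorphism $\tau$ of $\mathbf C$ acts on $H$ coordinatewise. It preserves each $H\cap\Phi_c$. It sends $H_a$ to $H_{ua}$, where $\tau(\mathbf e(1/n))=\mathbf e(u/n)$.

**Theorem III.4.1.** *Suppose that $X_U$ is defined over $\mathbf Q$. Then either $\operatorname{Sp}(U)=\{\frac12\}$, or $\operatorname{Sp}(U)$ is one of the sets $(*)$. In the second case $l\ge1$ and no $D_i$ is diagonal.*

**Proof.** *First step: the structure of $U$.* The spaces $U^0$ and $U=\sum\sigma^jU^0$ are defined over $\mathbf Q$. So $\operatorname{Sp}(U)$ is stable under all units $u$, and section III.3 applies.

We have $\gamma_a=\gamma_{a'}$ exactly when the coordinates of indices $a$ and $a'$ are proportional on $U^0$. This relation is preserved by the units. By Lemma III.1.1 the weights $\gamma_a$ are distinct, and $U^0=U$.

Complex conjugation sends the weight $\gamma$ to $-\gamma$. It therefore exchanges the summands of $U$ indexed by $\gamma'$ and $-\gamma'$. Since it preserves each $\Phi_c$, the operator $D$ has the same mean eigenvalue on both. So the affine function $D'$ is even, hence constant, and Lemma III.3.2 applies. The elements of $\operatorname{Sp}(U)$ are now indexed by the tuples $(j_i)$. If $l=0$, then $\operatorname{Sp}(U)=\{\frac12\}$. Assume $l\ge1$.

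*Second step: two computations of a projector.* Let $c$ be the last eigenvalue of $D$ on $U$. Let $p_{aa}$ be the diagonal entries of $p_c$ in the orthogonal basis $(w_a)$. Denote by $r_i$ and $1-r_i$ the diagonal entries of the corresponding eigenprojector of $D_i$. By Lemma III.3.2,

$$p_{aa}=\prod_i\binom{n_i}{j_i}r_i^{j_i}(1-r_i)^{n_i-j_i},\qquad\text{and hence}\qquad r_i=\sum_a\frac{j_i}{n_i}\,p_{aa}.$$

The operator $p_c$ and the algebra $\mathfrak a$ are defined over $\mathbf Q$. So is $\mathfrak t$, which is the centralizer of $\sigma$ in $\mathfrak a$. Therefore $\operatorname{Aut}(\mathbf C)$ permutes the roots $\pm\rho_i$ and their strings, and it permutes the numbers $r_i,1-r_i$ accordingly. In particular $\bar r_i=1-r_i$. We can write

$$r_i=|r_i|\,\mathbf e(\theta_i/2),\qquad|\theta_i|<\tfrac12 .$$

As $\operatorname{Re}r_i=\frac12$, no $D_i$ is diagonal and no $p_{aa}$ vanishes.

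On the other hand, Lemma I.3.1 gives $(1-\sigma)p_c=1-T_c$ on $U$. This operator has rank one, and $T_c$ is real orthogonal. So $T_c$ is a reflection, and $1-T_c$ is positive semi-definite. Thus $(1-\mathbf e(a))\,p_{aa}>0$, that is,

$$p_{aa}\in\mathbf R_{>0}\cdot\mathbf e\!\left(\tfrac12\left(\tfrac12-a\right)\right).$$

Compare the two formulas. Raising $j_i$ by one changes $a$ by $-2\theta_i$ modulo $2$. Both changes lie in $(-1,1)$, so they are equal. By the symmetry of the spectrum,

$$a=\tfrac12-\sum_i(2j_i-n_i)\,\theta_i .$$

The $\theta_i$ are therefore non-zero rational numbers. Since $0<a<1$,

$$\sum_in_i|\theta_i|<\tfrac12 .$$

*Third step: enumeration.* The numbers $\mathbf e(\pm\theta_i)=(r_i/(1-r_i))^{\pm1}$ form a Galois-stable set of roots of unity, of orders at least $3$. If the order $m$ occurs, the integers $u<m/2$ that are positive and prime to $m$ must have sum less than $m/2$.

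For $m=3,4,6$ there is only one such integer. Otherwise there are at least two, namely $1$ and the largest. The largest is $(m-1)/2$, $m/2-1$ or $m/2-2$, according as $m$ is odd, divisible by $4$, or neither. Only the last case is possible, and there is no room for a third integer. So $m=10$.

Thus the $|\theta_i|$ lie in $\{\frac13,\frac14,\frac16,\frac1{10},\frac3{10}\}$, and the last two occur together. They are distinct, because the numbers $a$ are. The inequality leaves six possibilities:

$$(\tfrac16),\quad(\tfrac14),\quad(\tfrac13),\quad(\tfrac16)\text{ with }n_1=2,\quad(\tfrac14,\tfrac16),\quad(\tfrac1{10},\tfrac3{10}),$$

where $n_i=1$ unless indicated. These give the sets $(*)$. ⋄

**Proof of Theorem A.** If $w=0$ we are in case 1. Otherwise $[w]$ is rational, so $X$ is defined over $\mathbf Q$, and Theorem III.4.1 applies to $U=W$. If the spectrum is $\{\frac12\}$, then $W$ is a line and Lemma I.3.2 gives case 2.

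In the remaining cases the spectrum is in $(*)$, and there is a non-zero frequency. It remains to show that, over all such surfaces, the squares of the frequencies take at most four values.

Each character $\rho_i$ is a difference $\gamma_a-\gamma_{a'}$, with denominators dividing $10$ or $12$. The space $\mathcal O$ has dimension $2$ at each of these levels. By (KO), all these characters lie in a fixed subspace of $\Lambda$ of dimension at most $4$.

Suppose that five factors $\mathbf P^1$, taken from any surfaces, have frequencies $\nu_1,\dots,\nu_5$ with distinct squares. Let $\rho_1,\dots,\rho_5$ be their characters and $t_1,\dots,t_5$ their coordinates. By Theorem III.2.1, the vector field $D$ is tangent to the joint $\mathbf T$-orbit. It satisfies

$$Dt_i/t_i=\alpha_it_i+\beta_i+\delta_it_i^{-1},\qquad\beta_i^2-4\alpha_i\delta_i=\nu_i^2,$$

with $(\alpha_i,\delta_i)\neq(0,0)$ since $D_i$ is not diagonal. A relation $t_j=t_i^{\pm1}$ would give $\nu_j^2=\nu_i^2$. So the ten characters $\pm\rho_i$ are distinct.

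There is a non-trivial integer relation $\sum e_i\rho_i=0$. Then $\prod t_i^{e_i}=1$ on the orbit, and applying $D$ gives

$$\sum_ie_i(\alpha_it_i+\beta_i+\delta_it_i^{-1})=0 .$$

This contradicts the linear independence of characters. We take for $\mathcal E$ one frequency of each pair $\pm\nu$. ⋄

**Proof of the Corollary.** Suppose that $\mathcal S$ is defined over $\bar{\mathbf Q}$. If $w=0$, the words are constant. Otherwise, since $w\in H'$, all words have the same mean, which lies strictly between $0$ and $1$.

The spectrum $\{\frac12\}$ gives the word $01$. The spectrum $\{\frac13,\frac23\}$ gives $001$ or $011$, and $\{\frac14,\frac34\}$ gives $0011$. A spectrum contained in $\{\frac16,\frac12,\frac56\}$ forces $w_j+w_{j+3}=1$, which gives $01$ or $000111$.

The last two spectra force the mean to be $\frac12$. They also force, respectively, $w_j+w_{j+4}+w_{j+8}=\frac32$ and $w_j+w_{j+2}+\dots+w_{j+8}=\frac52$. Both are impossible. ⋄

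**Example.** Take $d\pi=e^{xz-z^3/3}dz$. One difference of ramification values is $2\pi i\operatorname{Ai}(x)$. An algebraic zero of $\operatorname{Ai}$ would thus give a surface in case 3 of Theorem A, with frequency $\frac43x^{3/2}$. As the zeros are real, Proposition III.2.2 shows that at most one of them is algebraic. We cannot exclude that one.

### III.5) Schneider theorem.

When $[w]$ is only algebraic, we obtain the rationality of the orbit from that of the module.

**Theorem III.5.1.** *Let $U\subset W$ be an $M$-submodule that is defined over $\mathbf Q$ and irreducible over $\mathbf Q$. Then $X_U$ is defined over $\mathbf Q$.*

**Proof.** *First step: $U^0$ is a simple $G^0$-module.* By Lemma I.3.1, the $M$-submodules and the $G$-submodules of $U$ coincide. So $U$ is semisimple under $G$, and hence under $G^0$.

Irreducibility over $\mathbf Q$ implies that $\mu$ and $\operatorname{Aut}(\mathbf C)$ together permute the isotypic $G^0$-components transitively. They preserve each $\Phi_c$. Hence $D$ has the same eigenvalues, with multiplicities, on all simple $G^0$-submodules of $U$.

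The spectrum of $U$ is symmetric, so Lemma III.3.1 applies. Comparing mean eigenvalues shows that $D'$ is scalar. By Lemma III.3.2, $D$ has a simple eigenvalue on $U^0$. Therefore $U^0$ is simple.

It follows that the Lie algebra of $G$ maps onto $\mathfrak{sl}_2^{\,l}$. Indeed, it maps onto each factor, and two factors cannot be linked by an isomorphism, by the Clebsch–Gordan formula. In particular $X_U$ is the closed orbit of $G^0$ in $\mathbf P(U^0)$.

*Second step: $\mathfrak t$ is defined over $\mathbf Q$.* Let $\mathfrak s\subset\operatorname{End}(U)$ be the derived algebra of the image of $\operatorname{Lie}G$. It is semisimple and defined over $\mathbf Q$. Exactly $l$ of its simple ideals, say $\mathfrak s_1,\dots,\mathfrak s_l$, act non-trivially on $U^0$. We claim that they lie in distinct orbits of $\operatorname{Ad}\sigma$.

An eigenvector $N$ of $\operatorname{Ad}\sigma$ sends each $w_a$ to a multiple of $w_{a+\epsilon}$, for a fixed $\epsilon$. Consequently, for $N\in\mathfrak s$, its matrix on $U^0$ in the basis $(w_\gamma)$ has at most one non-zero entry in each row.

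Suppose that $\mathfrak s_i$ and $\mathfrak s_k$, with $i\ne k$, lie in the same orbit. The sum of the ideals in this orbit is spanned by eigenvectors. Choose one, $N$, whose component $N_i$ is not diagonal. Say that $N_i$ has a term raising $j_i$. This gives a non-zero entry in every row with $j_i=n_i$.

The component $N_k$ is non-zero, because $\sigma$ permutes the ideals of the orbit transitively. If $N_k$ is not diagonal, it gives a second off-diagonal entry in one of these rows. If it is diagonal, the diagonal entries of these rows vary with $j_k$, so one is non-zero. Both cases are impossible, and the claim follows.

An automorphism of $\mathfrak{sl}_2$ fixes a non-zero vector. So the centralizer of $\sigma$ in $\mathfrak s\oplus\mathbf C$ has dimension at least $l+1$. Its elements are diagonal in the basis $(w_a)$ and are tangent to $X_U$, so they lie in $\mathfrak t$. Since $\dim\mathfrak t=l+1$, this centralizer equals $\mathfrak t$. Hence $\mathfrak t$ is defined over $\mathbf Q$.

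*Third step.* The relation $\gamma_a=\gamma_{a'}$ on $\operatorname{Sp}(U)$ can be read from $\mathfrak t$, so it is preserved by the units. By Lemma III.1.1 the weights are distinct, and $U^0=U$. Thus $X_U$ is the unique closed orbit of $G^0$ in $\mathbf P(U)$, and it is defined over $\mathbf Q$. ⋄

**Proof of Theorem B.** Suppose that the configuration is algebraic. By Theorems III.5.1 and III.4.1, each $\mathbf Q$-irreducible rational submodule of $W$ has spectrum $\{\frac12\}$ or one of the sets $(*)$.

In case 1, the module $H$ is irreducible, so $W=H$. As $\sigma$ has no fixed vector in $W$, the function $f$ has a single pole. The spectrum of $H$ is then $\{\frac1d,\dots,\frac{d-1}d\}$. This forces $d\le3$, a contradiction.

In case 2, the spaces $H_a$ are lines, and $W$ contains those for which $a$ has denominator $d$. The $M$-submodule they generate is defined over $\mathbf Q$. One of its $\mathbf Q$-irreducible summands has a fraction of denominator $d$ in its spectrum. So $d\in\{2,3,4,6,10,12\}$, again a contradiction. ⋄
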